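\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fr}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Seq}{\N^{<\N}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\perm}{\mathrm{perm}}

\title{On the continuous complexity of commensurability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Descriptive set theory, continuous reducibility, finitely generated groups, commensurability, Borel completeness}
\subjclass[2020]{03E15, 20F65, 54H05}

\begin{document}

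\begin{abstract}
Commensurability of finitely generated groups is Borel reducible to isomorphism of finitely generated groups, and Thomas conjectured that no continuous reduction exists. We refute this conjecture by constructing a reduction that is continuous, and even computable. One step of the proof adapts the permission technique that Cipriani, Marcone and San Mauro developed for Friedman-Stanley jumps. We also study how far the phenomenon extends. A Borel reduction to a complete isomorphism, orbit, or analytic equivalence relation can always be replaced by a continuous one, provided that its domain is zero-dimensional. In contrast, no Borel equivalence relation continuously bounds all closed equivalence relations.
\end{abstract}

\maketitle

\section{Introduction}

One classification problem is at most as hard as another if objects of the first kind can be converted into objects of the second kind so that equivalence and inequivalence are both preserved. Descriptive set theory makes this precise by asking the conversion to be a Borel function \cite{Gao}. The conversions that occur in algebra usually satisfy more: a finite piece of the output depends only on a finite piece of the input. Thus, when a Borel reduction is known only for abstract reasons, asking for a continuous one is a way of asking whether a concrete construction lies behind it.

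Finitely generated groups provide a basic example. Two such groups are \emph{commensurable}, written $G\approx_C H$, if they have isomorphic subgroups of finite index. On the space $\G$ of finitely generated groups, both $\approx_C$ and the isomorphism relation $\cong$ are Borel and have countable classes. Thomas and Velickovic \cite{TV} proved that every countable Borel equivalence relation is Borel reducible to $\cong$. In particular this holds for $\approx_C$, but the reduction is obtained from the Lusin-Novikov theorem. Thomas \cite{ThomasComm} showed that no Borel map selects an isomorphism class inside each commensurability class, and he conjectured that \emph{there is no continuous reduction from $\approx_C$ to $\cong$}. In \cite{ThomasCont} he proved that Borel and continuous reducibility do differ for natural countable Borel equivalence relations: Turing equivalence is not continuously reducible to the universal relation $E_\infty$.

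Our main theorem refutes the conjecture.

\begin{theorem}\label{thm:main}
There is a continuous map $f\colon\G\to\G$ such that, for all $G,H\in\G$,
\[
G\approx_C H\iff f(G)\cong f(H).
\]
Each $f(G)$ has four generators, and a single algorithm solves the word problem of $f(G)$ from an oracle for the word problem of $G$.
\end{theorem}

We deduce it from a general criterion. A \emph{closed matching} on a space $X$ is a closed subset of $X\times X$ that is the graph of an injective partial function.

\begin{theorem}\label{thm:criterion}
For an equivalence relation $E$ on a zero-dimensional compact metrizable space, the following are equivalent:
\begin{enumerate}
\item $E$ is generated by countably many closed matchings;
\item $E$ has an injective continuous reduction to $E_\infty$;
\item $E$ has an injective continuous reduction to isomorphism of four-generator groups.
\end{enumerate}
\end{theorem}

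One step of the proof uses an idea from the work of Cipriani, Marcone and San Mauro \cite{CMS} on learning with Friedman-Stanley jumps. They represent a true closed condition by the sequence $0^\N$ and a false one by a sequence $0^k1^\N$. Their \emph{permission operators} then link a list of conditions so that, after the first failure, every later entry also looks like a failure. We use this mechanism along words in a free group. It lets us extend partial homeomorphisms to total ones in such a way that a reduced word that once leaves the original domains can never come back. Abstract globalizations of partial actions are well known \cite{Abadie,MS}, but in general they are neither compact nor metrizable. Permissions give an explicit action on a Cantor set.

A second idea of \cite{CMS} is that of a \emph{nice function}: a continuous map whose value, up to equivalence, records the outcome of an approximation and forgets its history. A map with a similar property appears in the proof of the following result at the top of the hierarchy.

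\begin{theorem}\label{thm:complete}
Let $U$ be isomorphism of countable graphs, a complete orbit equivalence relation, or a complete analytic equivalence relation. Let $E$ and $F$ be equivalence relations on Polish spaces, the domain of $E$ being zero-dimensional. If $E\leq_B U\leq_B F$, then $E$ is continuously reducible to $F$.
\end{theorem}

In particular, every Borel complete class of countable structures is complete for continuous reductions. For sets, in place of equivalence relations, the agreement of Borel and continuous completeness is a theorem of Kechris \cite{Kechris97}. The special case of Theorem~\ref{thm:complete} in which $F$ is graph isomorphism itself can also be obtained from the pairs of structures of Ash and Knight \cite{AK}.

Our last theorem shows that compactness cannot be dropped from Theorem~\ref{thm:criterion}, even if $E_\infty$ is replaced by an arbitrary Borel equivalence relation.

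\begin{theorem}\label{thm:closed}
Let $F$ be a Borel equivalence relation on a Polish space and let $1\leq\xi<\omega_1$. There is a closed equivalence relation on $\N^\N$, generated by one closed matching and with classes of size at most two, that has no $\bSigma^0_\xi$-measurable reduction to $F$.
\end{theorem}

Lecomte \cite{Lecomte} records the problem of finding a universal $F_\sigma$ equivalence relation, for Borel and for continuous reducibility. Wang \cite{Wang1,Wang2} recently proved that there is none, and that the $F_\sigma$ equivalence relations have no Borel upper bound under Borel reducibility. These results do not reach closed or $G_\delta$ equivalence relations, all of which are Borel reducible to equality. Theorem~\ref{thm:closed} settles these remaining classes for continuous reducibility (Corollary~\ref{cor:classes}).

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tools} develops the two constructions behind the main theorem. We prove Theorems~\ref{thm:main} and~\ref{thm:criterion} in Section~\ref{sec:main}, Theorem~\ref{thm:complete} in Section~\ref{sec:complete}, and Theorem~\ref{thm:closed} in Section~\ref{sec:closed}. Section~\ref{sec:conclusions} collects some consequences.

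\section{Preliminaries}\label{sec:prelim}

Our references for descriptive set theory are \cite{Kechris,BK,Gao}.

\subsection{Sequences and trees}
We write $0^k$ for the sequence of $k$ zeros, $0^\N$ and $1^\N$ for the constant infinite sequences, and $st$ for concatenation. For a finite binary string $s$, let $[s]\subseteq\Cantor$ be the set of its infinite extensions. We regard $\Cantor$ as a group under coordinatewise addition modulo $2$. A \emph{tree} is a subset of $\Seq$ closed under initial segments. Trees form a Polish space, in which the set of well-founded trees is not analytic.

\subsection{Equivalence relations}
A \emph{reduction} from $E$ to $F$ is a map $f$ such that $x\,E\,y\iff f(x)\,F\,f(y)$. We write $E\leq_B F$ if there is a Borel reduction, and $E\leq_c F$ if there is a continuous one. A member of a class of equivalence relations is \emph{complete} if every member of the class is Borel reducible to it. An \emph{orbit equivalence relation} is one induced by a Borel action of a Polish group. A map is \emph{$\bSigma^0_\xi$-measurable} if preimages of open sets are $\bSigma^0_\xi$. Every Borel map between Polish spaces has this property for some countable $\xi$.

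Throughout, $\Lambda$ is the free group on $a,b$, and $E_\infty$ is the relation on subsets of $\Lambda$ given by
\[
S\ E_\infty\ S' \iff (\exists g\in\Lambda)(gS=S').
\]
Let $\deg\colon\Lambda\to\Z$ be the homomorphism with $\deg a=0$ and $\deg b=1$. Its kernel $\Lambda_0$ is freely generated by the elements $b^nab^{-n}$, $n\in\Z$, which we list as $t_0,t_1,\dots$.

\subsection{Finitely generated groups}
Let $\Fr_\infty$ be the free group on $x_1,x_2,\dots$, and for $m\geq1$ let $\Fr_m=\langle x_1,\dots,x_m\rangle$. Let $\G_m$ be the set of normal subgroups of $\Fr_\infty$ that contain $x_i$ for all $i>m$. This is a compact subset of $2^{\Fr_\infty}$. Via $N\mapsto N\cap\Fr_m$ we identify it with the space of normal subgroups of $\Fr_m$, and $N$ represents the group $\Fr_m/N$ with its $m$ marked generators.

Grigorchuk's space of finitely generated groups is $\G=\bigcup_m\G_m$, topologized so that every $\G_m$ is a clopen subspace. The inclusion of $\G$ into $2^{\Fr_\infty}$ is continuous.

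\section{Two constructions}\label{sec:tools}

\subsection{Permissions}\label{sec:permissions}
Fix closed matchings $R_i$, $i\in\N$, on $\Cantor$. By compactness, $R_i$ is the graph of a homeomorphism $\varphi_i$ from a closed set $D_i$ onto a closed set. Write $D_i=\bigcap_k D_{i,k}$, where the sets $D_{i,k}$ are clopen and decrease with $k$. Nonempty closed subsets of $\Cantor$ are retracts, so $\varphi_i$ and $\varphi_i^{-1}$ extend to continuous maps $\alpha_i,\beta_i\colon\Cantor\to\Cantor$.

We first use a trick of Klee \cite{Klee}. Define $h_i(x,y)=(x',y')$ by
\[
x'=y+\alpha_i(x),\qquad y'=x+\beta_i(x').
\]
This is a homeomorphism of $\Cantor\times\Cantor$, with inverse given by $x=y'+\beta_i(x')$ and $y=x'+\alpha_i(x)$. Moreover,
\begin{equation}\label{eq:klee}
h_i(x,0^\N)=(\varphi_i(x),0^\N)\qquad\text{for }x\in D_i.
\end{equation}
A composition of the maps $h_i^{\pm1}$ may still connect two points of $\Cantor\times\{0^\N\}$ that the matchings do not connect. We add a third coordinate to prevent this.

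Choose homomorphisms $\lambda_k\colon\Lambda_0\to L_k$ into finite groups such that, for each $w\neq1$, we have $\lambda_k(w)\neq1$ for all large $k$. For instance, embed $\Lambda$ in $\mathrm{SL}_2(\Z)$ and reduce modulo $k+2$. Put
\[
Y=\Cantor\times\Cantor\times\prod_k L_k .
\]
For $x\in\Cantor$ let $\bar x=(x,0^\N,(1,1,\dots))\in Y$. We call these points \emph{basic}.

\begin{definition}
The \emph{$i$-th permission sequence} of $z=(x,y,\ell)\in Y$ is given by
\[
\perm_i(z)(k)=
\begin{cases}
0&\text{if }x\in D_{i,k},\ y{\restriction}k=0^k,\text{ and }\ell_j=1\text{ for all }j<k,\\
1&\text{otherwise.}
\end{cases}
\]
Define $g_i\colon Y\to Y$ by $g_i(z)=(h_i(x,y),\ell')$, where
\[
\ell'_k=\lambda_k(t_i)^{\perm_i(z)(k)}\,\ell_k .
\]
\end{definition}

Thus $\perm_i(z)=0^\N$ if $z=\bar x$ for some $x\in D_i$, and in every other case $\perm_i(z)=0^k1^\N$ for some $k$. These are the full and initial witnesses of \cite{CMS}.

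\begin{lemma}\label{lem:homeo}
Each $g_i$ is a homeomorphism of $Y$.
\end{lemma}

\begin{proof}
The map is continuous, because $\perm_i(z)(k)=0$ is a clopen condition on $z$. Given $(x',y',\ell')$, a preimage must have $(x,y)=h_i^{-1}(x',y')$. The value $\perm_i(z)(k)$ depends only on $x$, $y$ and $\ell_0,\dots,\ell_{k-1}$. Hence the equations for $\ell'_0,\ell'_1,\dots$ can be solved successively, and uniquely, for $\ell_0,\ell_1,\dots$. So $g_i$ is a continuous bijection of a compact metrizable space.
\end{proof}

Let $\Lambda_0$ act on $Y$ by $t_i\cdot z=g_i(z)$. A \emph{step} is a passage from $z$ to $s\cdot z$, where $s$ is a letter $t_i^{\pm1}$. If $s=t_i$, the step is \emph{permitted} when $\perm_i(z)=0^\N$. If $s=t_i^{-1}$, it is \emph{permitted} when $\perm_i(s\cdot z)=0^\N$.

We say that $(x,y,\ell)$ has \emph{record} $w\in\Lambda_0$ if $\ell_k=\lambda_k(w)$ for all large $k$. By the choice of the $\lambda_k$, a point has at most one record. Basic points have record $1$.

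\begin{lemma}\label{lem:steps}
Consider a step from $z$ to $s\cdot z$, where $s=t_i^{\pm1}$.
\begin{itemize}
\item[(i)] If it is permitted, then its two ends are $\bar x$ and $\overline{\varphi_i(x)}$, in some order, for some $x\in D_i$.
\item[(ii)] If it is not permitted and $z$ has record $w$, then $s\cdot z$ has record $sw$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\perm_i(v)=0^\N$, then $v=\bar x$ with $x\in D_i$, and $g_i(v)=\overline{\varphi_i(x)}$ by \eqref{eq:klee}. Otherwise $\perm_i(v)$ is eventually $1$. In that case, passing from $v$ to $g_i(v)$ multiplies the $L_k$-coordinate on the left by $\lambda_k(t_i)$ for all large $k$. Apply these observations to $v=z$ if $s=t_i$, and to $v=s\cdot z$ if $s=t_i^{-1}$.
\end{proof}

\subsection{The groups $G_S$}\label{sec:groups}
We need a continuous form of the theorem of Thomas and Velickovic \cite{TV}. We give a direct construction, for which continuity and computability are easy to check.

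Let $A$ be the group of finite subsets of $\Lambda$ under symmetric difference. The group $\Lambda$ acts on $A$ by left translation, and we put $Q=A\rtimes\Lambda$. For $W\subseteq\Lambda$ let
\[
\chi_W(u)=(-1)^{|u\cap W|}\qquad(u\in A).
\]
Every homomorphism $A\to\{\pm1\}$ is $\chi_W$ for exactly one $W$.

For an odd prime $p$ and $S\subseteq\Lambda$, let $V_p(S)$ be the vector space over $\Z/p$ with basis $(e^p_g)_{g\in\Lambda}$. We make it a $Q$-module by
\[
h\cdot e^p_g=e^p_{hg}\quad(h\in\Lambda),\qquad u\cdot e^p_g=\chi_{gS}(u)\,e^p_g\quad(u\in A).
\]
The two rules are compatible, since $\chi_{hgS}(hu)=\chi_{gS}(u)$. Call $W\subseteq\Lambda$ a \emph{weight} of this module if some $v\neq0$ satisfies $u\cdot v=\chi_W(u)v$ for all $u\in A$. As $A$ acts diagonally and $p$ is odd, the weights of $V_p(S)$ are exactly the left translates of $S$.

\begin{definition}
Let $M=\{1,a^2,b^3\}$. For $S\subseteq\Lambda$, let
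\[
G_S=\bigl(V_3(S)\oplus V_5(\{1\})\oplus V_7(M)\bigr)\rtimes Q,
\]
marked by the four elements $a$, $b$, $\{1\}\in A$ and $e=e^3_1+e^5_1+e^7_1$.
\end{definition}

Each $e^p_1$ is a multiple of $e$, so these four elements generate $G_S$.

\begin{proposition}\label{prop:groups}
The map $S\mapsto G_S$ is an injective continuous reduction from $E_\infty$ to isomorphism on $\G_4$.
\end{proposition}

\begin{proof}
All the groups $G_S$ have the same underlying set, and the product of two given elements depends on finitely many bits of $S$. So it is a clopen condition on $S$ that a given word be trivial in $G_S$, and the map is continuous. It is injective because $g\in S$ if and only if conjugation by $\{g\}\in A$ inverts $e^3_1$.

For $g\in\Lambda$, the map $e^3_h\mapsto e^3_{hg}$ is a $Q$-module isomorphism from $V_3(gS)$ to $V_3(S)$. Hence $G_{gS}\cong G_S$.

Conversely, let $\Theta\colon G_S\to G_{S'}$ be an isomorphism. The elements of finite order in $Q$ are those of $A$, which has exponent $2$. Hence, for $p\in\{3,5,7\}$, the summand $V_p$ is the set of elements whose order divides $p$, and $\Theta$ preserves it. It follows that $\Theta$ induces an automorphism $\vartheta$ of $Q$ with $\Theta(q\cdot v)=\vartheta(q)\cdot\Theta(v)$ for $q\in Q$ and $v\in V_p$. In turn, $\vartheta$ preserves $A$ and induces an automorphism $\theta$ of $\Lambda$ with
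\begin{equation}\label{eq:theta}
\vartheta(gu)=\theta(g)\vartheta(u)\qquad(g\in\Lambda,\ u\in A),
\end{equation}
where both sides are translates of finite sets. Define a permutation $W\mapsto W^*$ of the subsets of $\Lambda$ by $\chi_{W^*}(\vartheta(u))=\chi_W(u)$. It carries the weights of each summand of $G_S$ onto the weights of the corresponding summand of $G_{S'}$. We use this for each prime.

\smallskip
\emph{The prime $5$.} There is a permutation $\sigma$ of $\Lambda$ with $\{g\}^*=\{\sigma(g)\}$. Thus $\sigma(g)\in\vartheta(u)$ if and only if $g\in u$. So $\vartheta(u)=\sigma[u]$ for all $u\in A$, and $W^*=\sigma[W]$ for all $W$. Taking $u=\{1\}$ in \eqref{eq:theta} gives $\sigma(g)=\theta(g)\sigma(1)$.

\smallskip
\emph{The prime $7$.} There is $k\in\Lambda$ with $\sigma[M]=kM$. The map $\tau(g)=k^{-1}\sigma(g)$ permutes $M$. It has the form $\tau(g)=\theta'(g)\tau(1)$, where $\theta'(g)=k^{-1}\theta(g)k$, and so $\tau(g)\tau(h)^{-1}=\theta'(gh^{-1})$.

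The greatest common divisor of the two exponent sums of an element of $\Lambda$ is invariant under automorphisms. For the pairs $\{g,h\}=\{1,a^2\}$, $\{1,b^3\}$, $\{a^2,b^3\}$, this invariant of $gh^{-1}$ is $2$, $3$, $1$, respectively. Hence $\tau$ preserves each of the three pairs, and therefore fixes $M$ pointwise. It follows that $\tau(1)=1$, $\theta'(a)^2=a^2$ and $\theta'(b)^3=b^3$. Roots are unique in a free group, so $\theta'$ is the identity. Thus $\sigma(g)=kg$ for all $g$.

\smallskip
\emph{The prime $3$.} The set $S^*=kS$ is a left translate of $S'$. Hence $S\ E_\infty\ S'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Relations generated by closed matchings}
We keep the notation of Section~\ref{sec:permissions}.

\begin{proposition}\label{prop:action}
Let $E$ be the equivalence relation on $\Cantor$ generated by the matchings $R_i$. Then $x\,E\,x'$ if and only if $\bar x$ and $\overline{x'}$ lie in the same $\Lambda_0$-orbit.
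\end{proposition}

\begin{proof}
For $x\in D_i$ we have $t_i\cdot\bar x=\overline{\varphi_i(x)}$, which gives the left-to-right direction.

Now let $s_m\cdots s_1$ be a reduced word that carries $\bar x$ to $\overline{x'}$. Put $z_0=\bar x$ and $z_n=s_n\cdot z_{n-1}$ for $1\leq n\leq m$. If all $m$ steps are permitted, then $x\,E\,x'$ by Lemma~\ref{lem:steps}(i).

Suppose instead that the $j$-th step is the first one that is not permitted. We claim that $z_n$ has record $s_n\cdots s_j$ for $j\leq n\leq m$. The point $z_{j-1}$ is basic, so the claim holds for $n=j$ by Lemma~\ref{lem:steps}(ii). Assume that it holds for some $n<m$. The word $s_n\cdots s_j$ is reduced and nonempty, so $z_n$ is not basic. By Lemma~\ref{lem:steps}(i) the next step is not permitted, and by Lemma~\ref{lem:steps}(ii) the claim holds for $n+1$.

Thus $z_m$ has record $s_m\cdots s_j\neq1$. This is impossible, because $z_m=\overline{x'}$ is basic.
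\end{proof}

The next lemma is a version of the coding of Dougherty, Jackson and Kechris \cite{DJK}.

\begin{lemma}\label{lem:shift}
The orbit equivalence relation of $\Lambda_0$ on $Y$ has an injective continuous reduction to $E_\infty$.
\end{lemma}

\begin{proof}
Fix a continuous injection $\iota\colon Y\to\Cantor$. Each element of $\Lambda$ can be written uniquely as $wb^n$ with $w\in\Lambda_0$ and $n\in\Z$. Let
\[
S(z)=\Lambda_0\cup\{wb^{n+1}: w\in\Lambda_0,\ n\in\N,\ \iota(w^{-1}\cdot z)(n)=1\}.
\]
This map is continuous. It is injective, as one sees by taking $w=1$, and it satisfies $S(v\cdot z)=vS(z)$ for $v\in\Lambda_0$.

Suppose that $gS(z)=S(z')$ with $g\in\Lambda$. The minimum of $\deg$ is $\deg g$ on the left side and $0$ on the right side. Hence $g\in\Lambda_0$, so $S(g\cdot z)=S(z')$ and $g\cdot z=z'$.
\end{proof}

\begin{proof}[Proof of (1)$\Rightarrow$(2)$\Rightarrow$(3) in Theorem~\ref{thm:criterion}]
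Regard the domain of $E$ as a closed subset of $\Cantor$. Its closed matchings are then closed matchings on $\Cantor$, so (1) implies (2) by Proposition~\ref{prop:action} and Lemma~\ref{lem:shift}. By Proposition~\ref{prop:groups}, (2) implies (3).
\end{proof}

\subsection{Commensurability}
For homomorphisms $s\colon\Fr_n\to\Fr_m$ and $t\colon\Fr_m\to\Fr_n$, let
\begin{align*}
B_{s,t}&=\{(N,N')\in\G_m\times\G_n: N'=s^{-1}(N)\text{ and }N=t^{-1}(N')\},\\
I_{s,t}&=\{(N,N')\in B_{s,t}: x_i^{-1}s(t(x_i))\in N\text{ for all }i\leq m\}.
\end{align*}
If $s$ is injective and its image has finite index, let
\[
J_s=\{(N,s^{-1}(N)): N\in\G_m\text{ and }N\subseteq s(\Fr_n)\}.
\]
There are countably many sets of these three kinds.

\begin{lemma}\label{lem:matchings}
The sets $B_{s,t}$, $I_{s,t}$ and $J_s$ are closed matchings on $2^{\Fr_\infty}$. On $\G$, the union of the $B_{s,t}$ is bi-embeddability, the union of the $I_{s,t}$ is isomorphism, and the $I_{s,t}$ and $J_s$ together generate commensurability.
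\end{lemma}

\begin{proof}
Each set is defined by closed conditions in the compact space $\G_m\times\G_n$. In $B_{s,t}$ each coordinate determines the other by definition. The same holds in $J_s$, since $N=s(s^{-1}(N))$ when $N\subseteq s(\Fr_n)$.

The equation $N'=s^{-1}(N)$ says that $s$ induces an embedding of $\Fr_n/N'$ into $\Fr_m/N$, and every embedding is induced by some $s$. This proves the statement about bi-embeddability. The extra condition in $I_{s,t}$ makes the embedding onto. Conversely, lifts of an isomorphism and of its inverse satisfy all the conditions defining $I_{s,t}$.

If $(N,N')\in J_s$, then $\Fr_n/N'$ is isomorphic to the finite-index subgroup $s(\Fr_n)/N$ of $\Fr_m/N$. Conversely, let $H$ have finite index in $\Fr_m/N$. By the Nielsen-Schreier theorem, its preimage in $\Fr_m$ is the image of an injective homomorphism $s\colon\Fr_n\to\Fr_m$ for some $n\geq1$. Then $J_s$ matches $N$ with a group isomorphic to $H$. So any two commensurable groups are connected by a chain that uses some $J_s$, then an isomorphism, and then the inverse of some $J_{s'}$.
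\end{proof}

The preimage of a closed matching under an injective continuous map is a closed matching. So Lemma~\ref{lem:matchings} also gives the remaining implication (3)$\Rightarrow$(1) of Theorem~\ref{thm:criterion}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be the equivalence relation on $2^{\Fr_\infty}$ generated by the sets $I_{s,t}$ and $J_s$. By Lemma~\ref{lem:matchings}, its restriction to $\G$ is $\approx_C$. By Theorem~\ref{thm:criterion}, it has a continuous reduction to isomorphism on $\G_4$. Let $f$ be the restriction of this reduction to $\G$.

It remains to make the choices computable. Identify $2^{\Fr_\infty}$ with $\Cantor$ through a computable list of words. For a homomorphism $s$ between free groups of finite rank, Nielsen reduction and Stallings foldings decide whether $s$ is injective, whether its image has finite index, and whether a word belongs to that image. Hence our matchings can be listed effectively.

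Let $\rho_n\colon\Fr_\infty\to\Fr_n$ be the retraction that kills the other generators. For both kinds of matching, take $\alpha(N)=\{w:s(\rho_n(w))\in N\}$. For $I_{s,t}$ take $\beta(N')=\{w:t(\rho_m(w))\in N'\}$, and for $J_s$ take $\beta(N')=\{w:\rho_m(w)\in s(N'\cap\Fr_n)\}$. These maps are total on $2^{\Fr_\infty}$ and uniformly computable. Each domain $D_i$ is defined by a computable list of conditions, each involving finitely many coordinates, and we let $D_{i,k}$ be given by the first $k$ of them.

With the $\lambda_k$ coming from $\mathrm{SL}_2(\Z)$, the maps $g_i$ are now uniformly computable. So are their inverses, by the proof of Lemma~\ref{lem:homeo}. For a computable $\iota$, the map $z\mapsto S(z)$ is therefore computable. Finally, words can be evaluated in $G_S$ with an oracle for $S$.
\end{proof}

\section{Complete equivalence relations}\label{sec:complete}

To prove Theorem~\ref{thm:complete}, we first find one relation in each of the three degrees that receives continuous reductions. We then transfer this property along an arbitrary Borel reduction.

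\subsection{Nice functions for group actions}

\begin{proposition}\label{prop:nice}
Let $U$ be as in Theorem~\ref{thm:complete}. There is an equivalence relation $\widehat U\leq_B U$ on a Polish space such that $E\leq_B U$ implies $E\leq_c\widehat U$ for every $E$ on a zero-dimensional Polish space.
\end{proposition}

\begin{proof}
In the analytic case, take a universal analytic set $P\subseteq\Cantor\times(\Cantor)^2$. Let $(p,x)\,\widehat U\,(q,y)$ hold if $p=q$ and $x,y$ are related by the equivalence relation generated by the section $P_p$. This relation is analytic. Every analytic equivalence relation on a Polish subspace of $\Cantor$ reduces to it by a map $x\mapsto(p,x)$.

In the other two cases we may assume, up to Borel bireducibility, that $U$ is induced by a continuous action of a Polish group $G$ on a compact metrizable space $K$ on which $H=\mathrm{Homeo}(K)$ acts transitively. For graph isomorphism, take $G=S_\infty$ and $K=2^{\N\times\N}$. A complete orbit equivalence relation is induced by a continuous action on some compact metrizable $K_0$, because every Borel $G$-space embeds equivariantly into a compact Polish $G$-space \cite{BK}. Take for $K$ the space of probability measures on $K_0$, which contains an invariant copy of $K_0$. By Keller's theorems, $K$ is homeomorphic to the Hilbert cube and is homogeneous \cite{vanMill}.

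By Effros' theorem \cite{Effros}, the map $h\mapsto h(z)$ from $H$ to $K$ is open for each $z\in K$. Hence:
\begin{equation}\label{eq:effros}
\text{if $z_n\to z$ in $K$, there are $u_n\to1$ in $H$ with $u_n(z)=z_n$.}
\end{equation}

Let $\widehat G$ consist of all $(g,(h_s)_{s\in\Seq})$ such that $g\in G$, each $h_s$ belongs to $H$, $h_\emptyset$ is the homeomorphism given by $g$, and $\lim_n h_{sn}=h_s$ for every $s$. Viewing each sequence $(h_{sn})_n$, with its limit, as a continuous function on $\N\cup\{\infty\}$, we identify $\widehat G$ with a closed subgroup of the Polish group
\[
G\times C(\N\cup\{\infty\},H)^{\Seq}.
\]
It acts continuously on $(K\sqcup\{*\})^{\Seq}$, with $h_s$ acting on coordinate $s$ and fixing the isolated point $*$. Let $\widehat U$ be the orbit equivalence relation.

In the orbit case, $\widehat U\leq_B U$ by completeness. In the graph case, $G$ and $H$ have neighbourhood bases of open subgroups at the identity, and hence so does $\widehat G$. Orbit equivalence relations of such groups are Borel reducible to graph isomorphism \cite{BK,Gao}, so again $\widehat U\leq_B U$.

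Let $r\colon X\to K$ be a Borel reduction from $E$ to $U$, with $X$ zero-dimensional. The Borel maps from $X$ to $K$ form the closure of the continuous maps under pointwise limits \cite[24.3 and 24.10]{Kechris}. So there are a well-founded tree $T$ and maps $r_s\colon X\to K$, for $s\in T$, such that:
\begin{itemize}
\item $r_\emptyset=r$, and $r_s$ is continuous if $s$ is a leaf of $T$;
\item if $s\in T$ is not a leaf, then $sn\in T$ for all $n$, and $r_s=\lim_n r_{sn}$ pointwise.
\end{itemize}
Let $\Gamma(x)(s)=r_s(x)$ if $s$ is a leaf of $T$, and $\Gamma(x)(s)=*$ otherwise. The map $\Gamma$ is continuous. We claim that $\Gamma(x)\,\widehat U\,\Gamma(y)$ if and only if $r(x)\,U\,r(y)$.

Suppose that $(g,(h_s))$ carries $\Gamma(x)$ to $\Gamma(y)$. Then $h_s(r_s(x))=r_s(y)$ at the leaves. By taking limits and using well-founded induction, this holds for all $s\in T$. At the root it gives $g\cdot r(x)=r(y)$.

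Conversely, suppose that $g\cdot r(x)=r(y)$. Starting from the root, we choose $h_s$ with $h_s(r_s(x))=r_s(y)$ for $s\in T$. Assume that $h_s$ has been chosen and $s$ is not a leaf. Both $h_s(r_{sn}(x))$ and $r_{sn}(y)$ converge to $r_s(y)$. By \eqref{eq:effros} there are $u_n,v_n\to1$ that carry $r_s(y)$ to these two points, respectively. Put $h_{sn}=v_nu_n^{-1}h_s$. Then $h_{sn}(r_{sn}(x))=r_{sn}(y)$ and $h_{sn}\to h_s$. If $s$ is a leaf or $s\notin T$, put $h_{sn}=h_s$. The resulting element of $\widehat G$ carries $\Gamma(x)$ to $\Gamma(y)$.
\end{proof}

\subsection{Removing a Borel map}
The next lemma uses a diagonal argument of the kind employed for complete sets by Kechris \cite{Kechris97} and Pawlikowski \cite{Pawlikowski}.

\begin{lemma}\label{lem:section}
Let $X$ be a nonempty zero-dimensional Polish space, let $1\leq\xi<\omega_1$, and let $Z=\Cantor\times\Cantor$. There is a Borel map $r\colon Z\to X$ with the following property. For every $\bSigma^0_\xi$-measurable map $f$ from $Z$ to a Polish space, there is a continuous $g\colon X\to Z$ such that $r\circ g$ is the identity and $f\circ g$ is continuous.
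\end{lemma}

\begin{proof}
Regard $X$ as a $G_\delta$ subset of $\Cantor$. Call $O\subseteq Z$ \emph{fibrewise open} if $O=\bigcup_s P_s\times[s]$ for some Borel sets $P_s\subseteq\Cantor$.

We first note that every Borel subset of $Z$ agrees with a fibrewise open set on some $\bigcap_kW_k$, where each $W_k$ is fibrewise open and all its sections $(W_k)_p$ are dense. Indeed, the sets with this property include the open sets and are closed under countable unions. They are also closed under complements. For if $O$ is fibrewise open, then so is $O'=\bigcup_s\{p:[s]\cap O_p=\emptyset\}\times[s]$, the set $O'$ is disjoint from $O$, and $O\cup O'$ has dense sections.

Choose Borel sets $C_n\subseteq\Cantor\times Z$ such that every sequence of $\bSigma^0_\xi$ subsets of $Z$ is $((C_n)_p)_n$ for some $p$. Put
\[
B_n=\{(p,y)\in Z:(p,y)\in(C_n)_p\}.
\]
Fix sets $W_k=\bigcup_sP^k_s\times[s]$ as above and fibrewise open sets $O_n$ such that $B_n$ and $O_n$ agree on $\bigcap_kW_k$ for every $n$.

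For each $p$ define binary strings $\sigma^p_u$ by recursion on the binary string $u$. Let $\sigma^p_\emptyset=\emptyset$. If $u$ has length $k$ and $i<2$, let $\sigma^p_{ui}$ be the first extension of $\sigma^p_u i$, in a fixed enumeration, that has an initial segment $s$ with $p\in P^k_s$. It exists by density. Then $e_p(x)=\bigcup_k\sigma^p_{x\restriction k}$ defines a continuous injection of $X$ into $\bigcap_k(W_k)_p$. The map $(p,x)\mapsto(p,e_p(x))$ is Borel and injective, so it has Borel range and Borel inverse. Put $r(p,e_p(x))=x$, and let $r$ be constant off this range.

Given $f$, take a countable base $(V_n)$ of its target and choose $p$ with $(C_n)_p=f^{-1}(V_n)$ for all $n$. Let $g(x)=(p,e_p(x))$. Then $r(g(x))=x$, and
\[
f(g(x))\in V_n\iff g(x)\in B_n\iff e_p(x)\in(O_n)_p .
\]
The last condition is open, so $f\circ g$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
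We may assume that the domain $X$ of $E$ is nonempty. Take $\widehat U$ from Proposition~\ref{prop:nice}. Let $f$ be a Borel reduction from $\widehat U$ to $F$, and fix $\xi$ such that $f$ is $\bSigma^0_\xi$-measurable. Let $r\colon Z\to X$ be given by Lemma~\ref{lem:section}, and define $z\,E'\,z'$ by $r(z)\,E\,r(z')$.

We have $E'\leq_B U$, so there is a continuous reduction $\Gamma$ from $E'$ to $\widehat U$. The map $f\circ\Gamma$ is $\bSigma^0_\xi$-measurable. Choose $g$ for this map as in Lemma~\ref{lem:section}. Since $r\circ g$ is the identity, $g$ reduces $E$ to $E'$. Hence $f\circ\Gamma\circ g$ is a continuous reduction from $E$ to $F$.
\end{proof}

\section{The role of compactness}\label{sec:closed}

We turn to Theorem~\ref{thm:closed}. The construction uses the inverse system of groups generated by the levels of a tree, a device familiar from examples of high Scott rank such as \cite{Makkai}.

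Let $B_n$ now denote the discrete group of finite subsets of $\N^n$ under symmetric difference, written $+$. Let $\partial\colon B_{n+1}\to B_n$ be the homomorphism with $\partial\{s\}=\{s{\restriction}n\}$. Put $B=\prod_nB_n$, and for $x\in B$ let $\varepsilon(x)=|x_0|\in\Z/2$. For a tree $T$, define a homomorphism $\pi_T\colon B\to B^2$ by
\[
\pi_T(x)=\bigl((x_n\smallsetminus T)_n,\ (x_n+\partial x_{n+1})_n\bigr).
\]
It is continuous jointly in $T$ and $x$.

\begin{lemma}\label{lem:kernel}
If $T$ is well-founded, then $\pi_T$ is injective. If $T$ is ill-founded, then the kernel of $\pi_T$ contains some $d$ with $\varepsilon(d)=1$.
\end{lemma}

\begin{proof}
If $x$ is in the kernel, then $x_n\subseteq T$ for all $n$, and every member of $x_n$ has an extension in $x_{n+1}$. So a nonzero $x$ yields a branch of $T$. Conversely, if $\gamma$ is a branch, take $d_n=\{\gamma{\restriction}n\}$.
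\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $\Omega=B\times B\times\Z/2$. Let $X=\{0,1\}\times B^3\times\Z/2$, a space homeomorphic to $\N^\N$. For each tree $T$, define $\Gamma^T_0,\Gamma^T_1\colon\Omega\to X$ by
\begin{align*}
\Gamma^T_0(x,y,c)&=(0,\ \pi_T(x),\ y,\ c),\\
\Gamma^T_1(x,y,c)&=(1,\ x,\ \pi_T(y),\ c+\varepsilon(x)\varepsilon(y)).
\end{align*}
The set $R_T=\{(\Gamma^T_0(u),\Gamma^T_1(u)):u\in\Omega\}$ is closed, because $u$ can be read continuously from the pair: $x$ from its second entry, and $y,c$ from its first. If $T$ is well-founded, the two maps are injective and have disjoint ranges. Then $R_T$ is a closed matching, and the union $E_T$ of $R_T$, its inverse and the diagonal is a closed equivalence relation with classes of size at most two.

Let $Y'$ be the domain of $F$, which we may assume nonempty. There is a Borel map $(p,v)\mapsto f_p(v)$ from $\Cantor\times X$ to $Y'$ such that every $\bSigma^0_\xi$-measurable map $X\to Y'$ is some $f_p$. To see this, fix a countable base $(V_n)$ of $Y'$ and Borel sets $C_n\subseteq\Cantor\times X$ that are universal for sequences of $\bSigma^0_\xi$ sets. The map $y\mapsto\{n:y\in V_n\}$ is a Borel injection. Let $f_p(v)$ be the preimage of $\{n:(p,v)\in C_n\}$ under it if there is one, and a fixed point of $Y'$ otherwise.

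Let $\mathcal T$ be the set of trees $T$ for which there is $p$ such that, for comeagre many $u\in\Omega$,
\begin{itemize}
\item[(a)] $f_p(\Gamma^T_0(u))$ and $f_p(\Gamma^T_1(u))$ are $F$-equivalent;
\item[(b)] $f_p(\Gamma^T_0(u))$ and $f_p(\Gamma^T_0(u+(0,0,1)))$ are not $F$-equivalent.
\end{itemize}
Category quantifiers preserve Borel sets \cite[16.1]{Kechris}, so $\mathcal T$ is analytic. It contains every well-founded $T$ for which $E_T$ has a $\bSigma^0_\xi$-measurable reduction to $F$.

We claim that $\mathcal T$ contains no ill-founded tree. Suppose that $T\in\mathcal T$ is ill-founded, with witness $p$, and take $d$ from Lemma~\ref{lem:kernel}. The set on which (a) and (b) hold contains a comeagre set that is invariant under the finite group generated by $(d,0,0)$, $(0,d,0)$ and $(0,0,1)$. In this set choose $u_0=(x,y,0)$ with $\varepsilon(x)=\varepsilon(y)=0$, and put
\begin{align*}
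u_1&=(x+d,\,y,\,0), & u_2&=(x+d,\,y+d,\,1),\\
u_3&=(x,\,y+d,\,1), & u_4&=(x,\,y,\,1).
\end{align*}
Substituting into the definitions gives
\begin{align*}
\Gamma^T_0(u_0)&=\Gamma^T_0(u_1), & \Gamma^T_1(u_1)&=\Gamma^T_1(u_2),\\
\Gamma^T_0(u_2)&=\Gamma^T_0(u_3), & \Gamma^T_1(u_3)&=\Gamma^T_1(u_4).
\end{align*}
By (a) at $u_1,\dots,u_4$ and the transitivity of $F$, the points $f_p(\Gamma^T_0(u_0))$ and $f_p(\Gamma^T_0(u_4))$ are $F$-equivalent. This contradicts (b) at $u_0$, and proves the claim.

The set of well-founded trees is not analytic, so some well-founded $T$ lies outside $\mathcal T$. The relation $E_T$ is as required.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The only property of commensurability used to obtain a continuous reduction is that countably many compact matchings generate it. Other familiar relations share this property.

\begin{corollary}
Bi-embeddability of finitely generated groups and truth-table equivalence on $\Cantor$ are continuously reducible to $E_\infty$ and to isomorphism of finitely generated groups.
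\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:criterion}. For bi-embeddability, use the matchings $B_{s,t}$ of Lemma~\ref{lem:matchings}. Truth-table equivalence is the union of the closed matchings $\{(x,y):y=\Phi(x)\text{ and }x=\Psi(y)\}$, where $\Phi$ and $\Psi$ range over the total Turing functionals on $\Cantor$.
\end{proof}

So Thomas' negative result for Turing equivalence does not extend to truth-table equivalence. Theorem~\ref{thm:closed}, for its part, determines which Borel classes have a universal equivalence relation under continuous reducibility.

\begin{corollary}\label{cor:classes}
Among the classes $\bSigma^0_\xi$ and $\bPi^0_\xi$, $1\leq\xi<\omega_1$, only $\bSigma^0_1$ contains an equivalence relation to which all its equivalence relations on Polish spaces are continuously reducible. The same holds if only zero-dimensional spaces are allowed.
\end{corollary}

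\begin{proof}
An open equivalence relation has countably many classes, all clopen, so it is continuously reducible to equality on $\N$. Every other class contains the closed sets, and Theorem~\ref{thm:closed} applies.
\end{proof}

Thomas' conjecture was a precise form of the informal problem of finding a group-theoretic reduction from commensurability to isomorphism. Our map is explicit, but it treats the word problem of $G$ as data, and the structure of $f(G)$ bears little resemblance to that of $G$. Theorem~\ref{thm:main} shows that any obstruction to a more algebraic construction must use something stronger than continuity or computability.

\end{document}
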